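\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{hyp}[theo]{Assumptions}
\newtheorem{nb}[theo]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\n}{\widehat{n}}
\newcommand{\vb}{v_\star}
\newcommand{\IR}{\int_{\R^3}}
\newcommand{\IRR}{\int_{\R^3\times\R^3}}

\title[A short proof of Haff's law]{A short proof of Haff's law for dissipative gases: the use of the first moment}
\author{Claude}
\date{Autonomous unpublished manuscript}

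\begin{document}

\begin{abstract}
We give a short, self-contained proof of the generalized Haff's law for inelastic hard spheres with constant or variable restitution coefficient. The initial datum only needs finite energy, and the inelasticity need not be weak. Conservation of momentum alone prevents the mean speed from decaying faster than $1/t$. One linear differential inequality then shows that the mean speed controls every higher moment.
\end{abstract}

\maketitle

\section{Introduction}

Alonso and Lods \cite{AL2} established the generalized Haff's law for granular gases in two situations: for initial data of finite entropy when the restitution coefficient is non-constant, and for initial data of finite energy when collisions are weakly inelastic. This note gives one elementary argument which covers both situations and needs neither restriction.

\subsection{Motivation}
The free cooling of a spatially homogeneous gas of inelastic hard spheres is described by the Boltzmann equation
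\begin{equation}\label{cauch}
\partial_t f=\mathcal{Q}_e(f,f),\qquad f(0,\cdot)=f_0,
\end{equation}
where $f_0\geq0$ satisfies
\begin{equation}\label{initial}
\IR f_0(v)\dd v=1,\qquad \IR f_0(v)\,v\dd v=0,\qquad \IR f_0(v)|v|^2\dd v<\infty .
\end{equation}
Two particles with velocities $v,\vb$ and relative velocity $u=v-\vb$, colliding in the direction $\n\in\mathbb{S}^2$, leave with velocities
\begin{equation}\label{rule}
v'=v-\frac{1+e}{2}(u\cdot\n)\n,\qquad \vb'=\vb+\frac{1+e}{2}(u\cdot\n)\n ,
\end{equation}
where $e=e(|u\cdot\n|)$ is the restitution coefficient. We write $f=f(t,v)$ and $f_\star=f(t,\vb)$. The collision operator acts on a test function $\psi$ by
\begin{align}
\IR \mathcal{Q}_e(f,f)\,\psi\dd v&=\IRR ff_\star\,\A[\psi]\dd v\dd\vb,\label{weak}\\
\A[\psi](v,\vb)&=\frac1{2\pi}\int_{\mathbb{S}^2}|u\cdot\n|\big(\psi(v')+\psi(\vb')-\psi(v)-\psi(\vb)\big)\dd\n .\nonumber
\end{align}
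Another normalization of the kernel would only change the unit of time. Our standing hypotheses on $e(\cdot)$ are the following.

\begin{hyp}\label{HYP}
The restitution coefficient satisfies:
\begin{enumerate}[(1)]
\item $e$ is a Borel function from $[0,\infty)$ to $[0,1]$;
\item there are $r_1>0$ and $e_1\in[0,1)$ such that $e(r)\leq e_1$ for all $r\geq r_1$.
\end{enumerate}
\end{hyp}

\noindent
We are interested in the decay of the temperature $\E(t)=\IR f|v|^2\dd v$. A direct computation, recalled in Section \ref{sec:facts}, gives $\A[|\cdot|^2]=-D(|u|)$ with
\begin{equation}\label{D}
D(\varrho)=\frac1\varrho\int_0^\varrho\big(1-e(r)^2\big)r^3\dd r,\qquad D(0)=0 .
\end{equation}
By a \emph{solution} to \eqref{cauch} we mean a measurable family $(f(t))_{t\geq0}$ of probability densities with zero mean such that, for all $t\geq0$ and $\psi\in C_c^\infty(\R^3)$,
\begin{gather}
\IR f(t)\psi\dd v=\IR f_0\psi\dd v+\int_0^t\IRR ff_\star\,\A[\psi]\dd v\dd\vb\dd s,\label{sol}\\
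\E(t)+\int_0^t\IRR ff_\star\, D(|u|)\dd v\dd\vb\dd s\leq\E(0).\label{energy}
\end{gather}
The solutions studied in \cite{AL1,AL2} satisfy \eqref{energy} with equality, so they belong to this class. For the Cauchy theory we refer to \cite{MMR}; our estimates hold for every solution and do not use uniqueness.

Suppose that, for some $\alpha>0$ and $\gamma\geq0$,
\begin{equation}\label{small}
1-e(r)\sim\alpha\,r^\gamma\qquad\text{as } r\to0 .
\end{equation}
The \emph{generalized Haff's law} is the statement that, for some constants $c,C>0$,
\begin{equation}\label{Haff}
c\,(1+t)^{-\frac2{1+\gamma}}\leq\E(t)\leq C\,(1+t)^{-\frac2{1+\gamma}}\qquad\forall t\geq0 .
\end{equation}
The two standard examples satisfy Assumptions \ref{HYP} and \eqref{small}:
\begin{enumerate}[(1)]
\item a \emph{constant restitution coefficient} $e<1$, for which $\gamma=0$ and \eqref{Haff} is Haff's prediction \cite{Haff};
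\item \emph{viscoelastic hard spheres} \cite{BP}, for which $e(r)+\alpha r^{1/5}e(r)^{3/5}=1$ and $\gamma=1/5$.
\end{enumerate}

The difficult half of \eqref{Haff} is the lower bound. Mischler and Mouhot \cite{MM} proved it for constant $e$, and Alonso and Lods \cite{AL1} for variable $e$. Both works assume $f_0\in L^p$ with $p>1$ and estimate $L^p$ norms in self-similar variables. For $\gamma>0$, the simpler proof in \cite{AL2} assumes finite entropy and has three steps:
\begin{enumerate}[(1)]
\item the decay of high moments, together with an entropy production formula, shows that the entropy grows at most logarithmically;
\item inequalities between entropy and energy turn this into a lower bound $\E(t)\geq c(1+t)^{-\lambda}$ with some unspecified $\lambda$;
\item a bootstrap on the moments, taken from \cite{AL1}, upgrades $\lambda$ to $2/(1+\gamma)$.
\end{enumerate}
For constant $e$ this method yields only a time-integrated form of \eqref{Haff}. It was recently adapted to mixtures by Rey and Tenna \cite{RT}. The second proof of \cite{AL2} uses moments only, but requires $e$ to be close enough to $1$.

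\subsection{Main results}
We prove the following.

\begin{theo}\label{main}
Let $e(\cdot)$ satisfy Assumptions \ref{HYP}, let $f_0$ satisfy \eqref{initial}, let $f$ be a solution to \eqref{cauch}, and let $\gamma\geq0$.
\begin{enumerate}[(i)]
\item If $\ell_\gamma:=\sup_{r>0}r^{-\gamma}(1-e(r))<\infty$, then the lower bound in \eqref{Haff} holds.
\item If $\liminf_{r\to0}r^{-\gamma}(1-e(r))>0$, then the upper bound in \eqref{Haff} holds.
\end{enumerate}
In particular, \eqref{small} implies the generalized Haff's law \eqref{Haff}.
\end{theo}

\begin{nb}
Theorem \ref{main} contains the finite-entropy theorem \cite[Theorem 1.7]{AL2} and the weakly inelastic theorems \cite[Theorems 1.8 and 1.9]{AL2}. In \cite{AL2} the condition $\ell_\gamma<\infty$ is used interchangeably with \eqref{small}. We keep the two apart, because $\ell_\gamma<\infty$ remains true when $\gamma$ is decreased and so cannot by itself give the upper bound.
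\end{nb}

\noindent
The proof is organized around the mean speed $M_1$ instead of the temperature. Here and below
\[
M_p(t)=\IR f(t,v)|v|^p\dd v,\qquad \mu=M_1(0)>0 .
\]
Conservation of momentum and a Povzner-type estimate give, respectively,
\[
\ddt M_1\geq-4M_1^2,\qquad \ddt M_p\leq-aM_p^{1+1/p}+2b\,M_1M_p\qquad(p>2).
\]
The first inequality already settles the case $\gamma=0$. Together, they give a \emph{linear} differential inequality for the quotient $M_1/M_p^{1/p}$, from which $M_p\leq CM_1^p\leq C\E^{p/2}$ for $t\geq1$. The choice $p=3+\gamma$ then bounds the dissipation of energy. We run this argument with a truncated weight in place of $|v|^p$, so that we do not have to quote any result on the appearance of moments.

Several ingredients have earlier sources. The reduction of the lower bound to the estimate $M_{3+\gamma}\leq C\E^{(3+\gamma)/2}$ is from \cite{AL1,AL2}. The idea of obtaining the cooling rate from a lower bound on a low-order moment was used for a one-dimensional model by Alonso, Bagland, Cheng and Lods \cite{ABCL}, and Proposition \ref{first} should be seen as a three-dimensional counterpart of their estimate. Lemma \ref{povzner} is a rough version of the Povzner inequalities of \cite{BGP,AL1}. Closing such an inequality by Jensen's inequality, and truncating the weight to quadratic growth, are devices from the elastic theory \cite{W,MW}. To our knowledge, the new point is to measure the high moments against $M_1$. The logarithmic derivative of $\E$ is bounded below only in terms of higher moments, which is what forces either a smallness condition or a bootstrap in \cite{AL2}. That of $M_1$ is bounded below by $-4M_1$, whatever $e(\cdot)$ is.

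Section \ref{sec:facts} collects elementary facts and proves the upper bound. The lower bound is proved in Section \ref{sec:proof}, and the Povzner-type inequality in the Appendix.

\section{Some elementary facts}\label{sec:facts}

From now on Assumptions \ref{HYP} are in force and $f$ is a solution to \eqref{cauch}. For $u\neq0$, set $z=|u\cdot\n|/|u|$ and let $\langle\cdot\rangle$ denote the average over $\mathbb{S}^2$ for the probability measure $z\dd\n/(2\pi)$. Under this measure $z$ has density $2z$ on $[0,1]$, and
\[
\A[\psi]=|u|\,\big\langle\psi(v')+\psi(\vb')-\psi(v)-\psi(\vb)\big\rangle .
\]
This expression is symmetric in $(v,\vb)$. From \eqref{rule},
\begin{equation}\label{micro}
v'+\vb'=v+\vb,\qquad |v'|^2+|\vb'|^2=|v|^2+|\vb|^2-\frac{1-e^2}{2}z^2|u|^2 .
\end{equation}
Averaging the second identity gives $\A[|\cdot|^2]=-D(|u|)$, with $D$ as in \eqref{D}.

\begin{lemme}\label{test}
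If $\psi$ is continuous and $|\psi(v)|\leq C(1+|v|^2)$, then $t\mapsto\IR f\psi\dd v$ is locally absolutely continuous on $[0,\infty)$, and its derivative is given a.e.\ by \eqref{weak}. In particular,
\begin{equation}\label{dE}
-\ddt\E=\IRR ff_\star\,D(|u|)\dd v\dd\vb\geq0 .
\end{equation}
\end{lemme}

\begin{proof}
By Assumption \ref{HYP}(2), $D(\varrho)\geq c\varrho^3$ for large $\varrho$. Since $f$ has zero mean, Jensen's inequality gives $M_3\leq\IRR ff_\star|u|^3\dd v\dd\vb$. Hence \eqref{energy} implies $\int_0^TM_3\dd t<\infty$ for all $T$. Approximate $\psi$ pointwise by functions $\psi_k\in C_c^\infty$ with a common quadratic bound. By \eqref{micro}, $|\A[\psi_k]|\leq C'(1+|v|^3+|\vb|^3)$, so \eqref{sol} extends to $\psi$ by dominated convergence.
\end{proof}

\noindent
All differential inequalities below hold for a.e.\ $t$ and concern locally absolutely continuous functions. Since $f(t)$ is a probability density, $M_1(t)$ and $\E(t)$ are positive.

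\begin{proof}[Proof of Theorem \ref{main}(ii)]
The function $\varrho D(\varrho)$ is nondecreasing. It is at least $c\varrho^{4+\gamma}$ for small $\varrho$ and at least $c\varrho^4$ for large $\varrho$. Therefore, for some $c_1>0$,
\[
D(\varrho)\geq c_1\varrho^2\min(\varrho,1)^{1+\gamma}\qquad\forall\varrho\geq0 .
\]
We have $\IRR ff_\star|u|^2\dd v\dd\vb=2\E$, and the region $|u|^2<\E$ contributes at most $\E$ to this integral. Keeping only the region $|u|^2\geq\E$ in \eqref{dE}, and using $\E\leq\E(0)$, we get
\[
-\ddt\E\geq c_1\,\E\min(\sqrt{\E},1)^{1+\gamma}\geq c_2\,\E^{\frac{3+\gamma}2}.
\]
Thus the derivative of $\E^{-(1+\gamma)/2}$ is bounded below by a positive constant, which is the claim.
\end{proof}

\section{First-moment-based proof of Haff's law}\label{sec:proof}

\subsection{Evolution of the first moment: the case $\gamma=0$}

\begin{propo}\label{first}
One has $\ddt M_1\geq-4M_1^2$. Consequently,
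\begin{equation}\label{M1}
\sqrt{\E(t)}\geq M_1(t)\geq\frac{\mu}{1+4\mu t}\qquad\forall t\geq0 .
\end{equation}
\end{propo}

\begin{proof}
Suppose that $|\vb|\leq|v|$. Then $|u|\leq2|v|$ and, by conservation of momentum,
\[
|v'|+|\vb'|-|v|-|\vb|\geq|v+\vb|-|v|-|\vb|\geq-2|\vb| .
\]
Hence $\A[|\cdot|]\geq-4|v||\vb|$, and by symmetry this holds for all $v,\vb$. Integration against $ff_\star$ gives the differential inequality, that is, $\ddt(1/M_1)\leq4$. This and the Cauchy--Schwarz inequality give \eqref{M1}.
\end{proof}

\noindent
This proves Theorem \ref{main}(i) for $\gamma=0$, and hence Haff's law for every constant restitution coefficient $e<1$.

\subsection{Control of the higher moments: the case $\gamma>0$}
For $p>2$ and $R\geq2r_1$ we use the weight
\[
\phi(s)=s^2\min(s,R)^{p-2},\qquad s\geq0 .
\]
It has quadratic growth and increases to $s^p$ as $R\to\infty$. The following lemma is proved in the Appendix.

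\begin{lemme}\label{povzner}
There are constants $a,b>0$, depending only on $p$ and $e_1$, such that for all $v,\vb\in\R^3$
\begin{equation}\label{pov}
\A[\phi(|\cdot|)]\leq-a\,|v|\,\phi(|v|)+b\,\big(|\vb|\,\phi(|v|)+|v|\,\phi(|\vb|)\big).
\end{equation}
\end{lemme}

\begin{propo}\label{compare}
For every $p>2$, with $K=(4p+2b)/a$,
\[
M_p(t)^{1/p}\leq K\Big(1+\frac1{4\mu t}\Big)M_1(t)\qquad\forall t>0 .
\]
\end{propo}

\begin{proof}
Define $N(t)>0$ by $N^p=\IR f\phi(|v|)\dd v$. Since $|v|\geq\phi(|v|)^{1/p}$, Jensen's inequality gives $\IR f|v|\phi(|v|)\dd v\geq N^{p+1}$. Lemmas \ref{test} and \ref{povzner} therefore yield
\[
\ddt N^p\leq-aN^{p+1}+2bM_1N^p,\qquad\text{that is,}\qquad \ddt\log N\leq-\frac ap N+\frac{2b}pM_1 .
\]
By Proposition \ref{first}, $\ddt\log M_1\geq-4M_1$. So the quotient $q=M_1/N$ satisfies
\[
\ddt q\geq q\Big(\frac apN-\lambda M_1\Big)=\lambda M_1\Big(\frac1K-q\Big),\qquad \lambda:=4+\frac{2b}{p}.
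\]
We integrate this linear inequality, using $q(0)\geq0$, $\lambda\geq4$ and \eqref{M1}:
\[
1-Kq(t)\leq\exp\Big(-\lambda\int_0^tM_1(s)\dd s\Big)\leq\frac1{1+4\mu t}.
\]
Hence $N(t)\leq K\big(1+\frac1{4\mu t}\big)M_1(t)$. As $K$ does not depend on $R$, monotone convergence as $R\to\infty$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Take $p=3+\gamma$. Since $1-e(r)^2\leq2\ell_\gamma r^\gamma$, formula \eqref{D} gives $D(\varrho)\leq\ell_\gamma\varrho^p$. By \eqref{dE}, Proposition \ref{compare} and $M_1\leq\sqrt\E$,
\[
-\ddt\E\leq2^p\ell_\gamma M_p\leq C_1\,\E^{\frac{3+\gamma}2}\quad\text{for }t\geq1,\qquad C_1=\ell_\gamma(2K)^p\Big(1+\frac1{4\mu}\Big)^p .
\]
Therefore
\[
\E(t)^{-\frac{1+\gamma}2}\leq\E(1)^{-\frac{1+\gamma}2}+\frac{1+\gamma}2\,C_1(t-1)\qquad\forall t\geq1 .
\]
On $[0,1]$ we have $\E(t)\geq\mu^2(1+4\mu)^{-2}$ by \eqref{M1}. These two estimates give the lower bound in \eqref{Haff}.
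\end{proof}

\begin{nb}
The constant $c$ in \eqref{Haff} depends on $f_0$ only through $M_1(0)$, and $C$ only through $\E(0)$. The proof also applies to measure-valued solutions with $f_0\neq\delta_0$. We used that $f(t)$ is a density only to know that $M_1(t)>0$, and for measures this follows from $\ddt M_1\geq-4M_1^2$ and $\mu>0$.
\end{nb}

\section*{Appendix: A Povzner-type inequality for truncated weights}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

We prove Lemma \ref{povzner} with
\[
a=\frac12\min\Big\{1-\Big(\frac{15}{16}\Big)^{\frac{p-2}2},\ \frac{1-e_1^2}8\Big\},\qquad b=1+2p\,3^p .
\]
For $u=0$ the left side of \eqref{pov} vanishes and the right side is nonnegative, so we assume $u\neq0$.

\medskip\noindent
\emph{Step 1: the frame in which one particle is at rest.} Let $x=|v'-\vb|$ and $y=|\vb'-\vb|$. By \eqref{rule},
\[
y=\frac{1+e}2\,z|u|,\qquad x^2+y^2=\Big(1-\frac{1-e^2}2z^2\Big)|u|^2 .
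\]
In particular $x,y\leq|u|$, and
\begin{equation}\label{A1}
\phi(x)+\phi(y)\leq(x^2+y^2)\,\min\big(\max(x,y),R\big)^{p-2}\leq\phi(|u|).
\end{equation}
Consider the directions $\n$ with $\frac14\leq z^2\leq\frac34$, which have probability $\frac12$.
\begin{enumerate}[(1)]
\item If $|u|\leq R$, we use $\frac1{16}|u|^2\leq y^2\leq\frac34|u|^2$, which gives $\max(x,y)^2\leq\frac{15}{16}|u|^2$.
\item If $|u|>R$, then $z|u|\geq r_1$, so $e\leq e_1$ and $x^2+y^2\leq\big(1-\frac{1-e_1^2}8\big)|u|^2$.
\end{enumerate}
In both cases, for these directions, the middle term of \eqref{A1} is at most $(1-2a)\phi(|u|)$. Hence
\begin{equation}\label{A2}
\big\langle\phi(x)+\phi(y)\big\rangle\leq(1-a)\,\phi(|u|).
\end{equation}

\medskip\noindent
\emph{Step 2: return to the original frame.} Suppose that $|\vb|\leq|v|$. We have $\phi'(s)\leq p\,\phi(s)/s$ for $s\neq R$, the function $\phi(s)/s$ is increasing, and $\phi(3s)\leq3^p\phi(s)$. So $\phi$ is increasing and $L$-Lipschitz on $[0,3|v|]$, with $L=p\,3^{p-1}\phi(|v|)/|v|$. Moreover,
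\[
|v'|\leq x+|\vb|,\qquad|\vb'|\leq y+|\vb|,\qquad|u|\leq|v|+|\vb|,
\]
and the three right sides are at most $3|v|$. Thus \eqref{A2} gives
\[
\big\langle\phi(|v'|)+\phi(|\vb'|)\big\rangle\leq(1-a)\phi(|u|)+2L|\vb|\leq(1-a)\phi(|v|)+3L|\vb| .
\]
We subtract $\phi(|v|)$, discard $-\phi(|\vb|)$, and multiply by $|u|$, which lies between $|v|-|\vb|$ and $2|v|$:
\[
\A[\phi(|\cdot|)]\leq-a\big(|v|-|\vb|\big)\phi(|v|)+6L|v||\vb|\leq-a|v|\phi(|v|)+b|\vb|\phi(|v|).
\]
This implies \eqref{pov} when $|\vb|\leq|v|$. When $|\vb|>|v|$, we exchange $v$ and $\vb$ and use $|\vb|\phi(|\vb|)\geq|v|\phi(|v|)$. \qed

\end{document}
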